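\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\M}{\mathbb{M}_+}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vto}{\stackrel{v}{\to}}

\title{Conditioning on the largest observation:\\
Ranks of concomitants and regular variation on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
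\maketitle

\begin{abstract}
In a sample of size $n$ from a bivariate distribution with continuous margins, take the observation whose second component is largest, and let $R_n$ be the rank of its first component, counted from the top. We prove that the copula lies in a maximum domain of attraction if and only if $R_n$ converges in distribution, the value $\infty$ being allowed. The limit laws are exactly the mixtures of geometric distributions, and an explicit formula puts them in one-to-one correspondence with the bivariate extreme value copulas. With joint ranks, the criterion holds in every dimension. We also prove that hidden regular variation is equivalent to a ratio limit theorem for ranks, and that the conditional extreme value model holds if and only if the concomitants of the two largest observations converge under a common normalization. No density, smoothness or marginal tail condition is assumed.
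\end{abstract}

\section{Introduction}\label{sec:intro}

The joint tail of a random vector is usually described by one of three limit models. The multivariate extreme value (MEV) model asks that componentwise maxima have a limit law \cite{dHF,Res87}. Hidden regular variation (HRV) refines it under asymptotic independence, through a second limit on the smaller cone where both components are large \cite{LT96,Res02}. The conditional extreme value (CEV) model of Heffernan and Tawn \cite{HT} and Heffernan and Resnick \cite{HR} asks for a limit of one component when the other is large.

Das and Resnick \cite{DR} took up the question of how these models fit together. They proposed that two conditional limits, one for each component, force a multivariate domain of attraction. They also conjectured that a conditional limit together with asymptotic independence forces HRV. Drees and Jan{\ss}en \cite{DJ} showed by counterexamples that neither implication holds in general. The part played by the marginal scales in such examples is examined in \cite{RT}.

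We show that implications of both kinds are true, and are in fact equivalences, when the conditional limit is expressed in ranks. Let $R_n$ be the $X$-rank, counted from the top, of the observation with the largest $Y$ in a sample of size $n$. It is the place that the winner of one competition obtains in another. This single integer involves no threshold, no normalizing constant and no marginal transformation. Nevertheless, its convergence in law is the whole of the dependence part of the domain of attraction condition, and its limit law determines the attractor.

Section~\ref{sec:mev} states this result and identifies all limit laws. Section~\ref{sec:dim} gives the criterion in higher dimensions. In Section~\ref{sec:cev}, we characterize the CEV model by two concomitants. Section~\ref{sec:hrv} characterizes HRV by the ratios $\P(R_n=k)/\P(R_n=1)$. The examples in Section~\ref{sec:examples} show that the conditions in Sections~\ref{sec:mev}, \ref{sec:cev} and \ref{sec:hrv} are needed, and the longer proofs are collected in Section~\ref{sec:proofs}.

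\subsection{Notation}

\begin{center}
\begin{tabular}{lp{0.74\textwidth}}
$\Nb$ & The compact space $\{1,2,\ldots\}\cup\{\infty\}$.\\
$\E$ & The cone $[0,\infty]^d\setminus\{(\infty,\ldots,\infty)\}$.\\
$\M(\cdot)$, $\vto$ & Radon measures and their vague convergence.\\
$\Rightarrow$ & Convergence in distribution.\\
$RV_\rho$ & Positive functions that vary regularly at $\infty$ with index $\rho$ \cite{BGT}. A sequence $c_n$ is identified with $t\mapsto c_{\lfloor t\rfloor}$.\\
$U$, $V$ & The variables $1-F_X(X)$ and $1-F_Y(Y)$. Their small values are the extreme ones.\\
$C(u,v)$ & The probability $\P(U\le u,V\le v)$.\\
$X_{[i:n]}$ & The $X$-value paired with the $i$th \emph{largest} $Y$ in an i.i.d.\ sample of size $n$, called its concomitant.\\
$R_n$ & One plus the number of $X$-values in the sample that exceed $X_{[1:n]}$.\\
$R_n'$ & The same rank with the roles of $X$ and $Y$ exchanged.
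\end{tabular}
\end{center}

\subsection{Model setup and basic assumptions}\label{sec:setup}

Margins are assumed continuous, except that $X$ is arbitrary in the CEV model. For $\mathbf X=(X_1,\ldots,X_d)$ with margins $F_i$, put $U_i=1-F_i(X_i)$ and
\[
\Lambda_t=t\,\P(t\mathbf U\in\cdot),\qquad t\ge1.
\]
We use the reciprocals of the usual Pareto coordinates, so that limit measures have Lebesgue margins.

\begin{Definition}[The three models]\label{def:models}
\leavevmode
\begin{enumerate}
\item[(a)] The \emph{MEV model} holds if $\Lambda_t\vto\Lambda$ in $\M(\E)$ for some $\Lambda$.
\item[(b)] The pair $(X,Y)$ satisfies the \emph{CEV model} with constants $\alpha_n>0$, $\beta_n\in\R$ if
\begin{equation}\label{eq:cev}
\mu_n:=n\,\P\Bigl(\Bigl(\frac{X-\beta_n}{\alpha_n},nV\Bigr)\in\cdot\Bigr)\vto\mu
\qquad\mbox{in }\M\bigl([-\infty,\infty]\times[0,\infty)\bigr),
\end{equation}
where $\mu$ has no mass at $x=\pm\infty$ and $\mu(\cdot\times[0,y])$ is non-degenerate for each $y>0$.
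\item[(c)] The pair $(X,Y)$ has \emph{HRV} if it is asymptotically independent, that is, $tC(1/t,1/t)\to0$, and if
\begin{equation}\label{eq:hrv}
\frac{\P(t(U,V)\in\cdot)}{c(t)}\vto\nu\ne0\qquad\mbox{in }\M\bigl([0,\infty)^2\bigr)
\end{equation}
for some $\kappa$ and some $c\in RV_{-\kappa}$.
\end{enumerate}
\end{Definition}

A distribution is in a multivariate domain of attraction exactly when (a) holds and each margin is in a univariate domain of attraction (\cite{Res87}, Chapter~5). Condition (b) is the model of \cite{HR,DR} with the conditioning variable standardized and, as in \cite{DJ}, with no mass at infinity. Condition (c) is HRV of $(1/U,1/V)$ in the sense of \cite{Res02,DR}, and $\eta=1/\kappa$ is the coefficient of Ledford and Tawn \cite{LT96}. Since $t/\lfloor t\rfloor\to1$, it makes no difference whether these limits are taken along the reals or the integers.

The limit in (a) is homogeneous, that is, $\Lambda(aB)=a\Lambda(B)$ for $a>0$. When $d=2$, it is described by the \emph{stable tail dependence function}
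\[
\ell(x,y)=\Lambda\{(u,v):u\le x\mbox{ or }v\le y\},
\]
and the limiting extreme value copula is $\exp\{-\ell(-\log u,-\log v)\}$.

Besides the convergence of types theorem and the uniqueness theorem for Laplace transforms, we use two classical results.
\begin{itemize}
\item \emph{M\"untz's theorem} (\cite{Rudin}, Theorem~15.26). For $S\subset\N$, the constants and the monomials $x^k$, $k\in S$, span a dense subspace of the continuous functions on $[0,1]$ if and only if $\sum_{k\in S}1/k=\infty$.
\item \emph{Potter's bound} (\cite{BGT}, Theorem~1.5.6). If $c$ is regularly varying, there are constants $K,M,t_0$ such that $c(s)\le K(t/s)^Mc(t)$ for $t_0\le s\le t$.
\end{itemize}

\subsection{Comparison with earlier work on concomitants}

The rank of a concomitant was studied by David and Galambos \cite{DG}, David, O'Connell and Yang \cite{DOY} and Yang \cite{Yang}, who obtained exact formulas and limits on the scale $n$. Limit laws for concomitants of extremes were derived under sufficient conditions in \cite{ND,LT98,FS,KK}. In particular, Ledford and Tawn \cite{LT98} treated $X_{[1:n]}$ and $\P(R_n=1)$ under their joint tail model, and Foug\`eres and Soulier \cite{FS} obtained the convergence of $X_{[1:n]}$ under the CEV model. Dombry, Ribatet and Stoev \cite{DRS} proved that, in a domain of attraction, $\P(R_n=1)$ converges to Kendall's tau of the attractor. Statistics built from the ranks of a growing number of concomitants appear in \cite{DRdetect,DL}.

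These results on extremes start from a tail model and deduce the behavior of concomitants. Our concern is the opposite direction. To our knowledge, the converse theorems below and the description of the limit laws of $R_n$ are new.

One ingredient comes from the theory of permutation limits. Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} encode a copula by its \emph{insertion measures} and recover it from a differential equation. Lemma~\ref{lem:invert} is a version of their idea for infinite measures, with a monotonicity argument that gives uniqueness without any regularity.

\section{A consistency result for the rank of a concomitant}\label{sec:mev}

Conditioning on one component is enough when the other is measured by its rank. The proofs for this section are in Section~\ref{sec:proofs}.

\begin{Theorem}\label{thm:main}
Let $(X,Y)$ have continuous margins, and let $\K\subset\N$ satisfy
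\begin{equation}\label{eq:muntz}
1\in\K,\qquad\sum_{k\in\K}\frac1k=\infty.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(1)] the MEV model holds;
\item[(2)] $R_n$ converges in distribution in $\Nb$;
\item[(3)] $\P(R_n=k)$ converges for every $k\in\K$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Statement (1) is symmetric in $X$ and $Y$. Hence $R_n$ converges if and only if $R_n'$ does, and the choice of conditioning variable cannot lead to inconsistent models. Example~\ref{ex:muntz} shows that (3) does not imply (1) for any set $\K$ that violates \eqref{eq:muntz}.
\end{Remark}

The difficulty in the converse can be seen from the exact formula
\begin{equation}\label{eq:exact}
\P(R_n=k)=n\binom{n-1}{k-1}\Ex\Bigl[\bigl(U-C(U,V)\bigr)^{k-1}\bigl(1-U-V+C(U,V)\bigr)^{n-k}\Bigr],
\end{equation}
obtained by conditioning on the observation with the smallest $V$. The copula enters both the integrand and the integrating measure, so a Tauberian theorem for a fixed kernel does not apply. We pass to limit points of $\Lambda_t$ and make a change of variables that depends on the unknown limit point. The relation becomes a Laplace transform in the new variables, and the change of variables can then be undone in only one way.

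\subsection{The limit laws}

For a stable tail dependence function $\ell$, the right derivative of $\ell(1,\cdot)$ is the distribution function of a random variable $Z\ge0$ with $\Ex Z\le1$. Put
\begin{equation}\label{eq:theta}
\Theta=\frac{Z}{\ell(1,Z)}\in[0,1],
\end{equation}
and let $Q$ be the law of $\Theta$.

\begin{Theorem}\label{thm:laws}
\leavevmode
\begin{enumerate}
\item[(1)] If the MEV model holds with stable tail dependence function $\ell$, then
\begin{equation}\label{eq:geom}
\lim_{n\to\infty}\P(R_n>k)=\int_{[0,1]}(1-\theta)^k\,Q(\dd\theta),\qquad k\in\N.
\end{equation}
\item[(2)] The map $\ell\mapsto Q$ is a homeomorphism from the bivariate stable tail dependence functions, with pointwise convergence, onto the set of all probability measures on $[0,1]$, with weak convergence. If $q$ is the quantile function of $Q$, then
\begin{equation}\label{eq:inverse}
\ell(x,y)=\max_{0\le u\le1}\{x\,\omega(u)+yu\},\qquad
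\omega(u)=\exp\Bigl\{-\int_0^u\frac{q(v)}{1-vq(v)}\,\dd v\Bigr\}.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
Together, the two theorems form an extremal types theorem for $R_n$. The possible limits are exactly the mixtures of geometric laws, where $\theta=0$ stands for the value $\infty$. The distributions attracted to a given mixture are exactly those whose copula is attracted to the extreme value copula given by \eqref{eq:inverse}. Asymptotic independence corresponds to $Q=\delta_0$ and complete dependence to $Q=\delta_1$. Unlike an angular measure, $Q$ obeys no moment constraint. By \cite{DRS}, its mean is Kendall's tau of the attractor. Formula \eqref{eq:inverse} exhibits $\ell$ as the support function of a convex set, as in \cite{Mol}.
\end{Remark}

\begin{Example}[Logistic dependence]
Let $r>1$ and $q(u)=u^{1/(r-1)}$, so that $Q$ has density $(r-1)\theta^{r-2}$. With $r'=r/(r-1)$, we get $\omega(u)=(1-u^{r'})^{1/r'}$ and hence $\ell(x,y)=(x^r+y^r)^{1/r}$. A copula is therefore attracted to the logistic copula with parameter $r$ if and only if
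\[
\P(R_n=k)\to(r-1)\frac{\Gamma(r)\Gamma(k)}{\Gamma(r+k)},\qquad k\in\N,
\]
which is the Yule--Simon distribution. Similarly, a geometric limit with success probability $\theta$ corresponds to $\ell(x,y)=\max\{x,(1-\theta)x+y\}$.
\end{Example}

\section{Extending the criterion to higher dimensions}\label{sec:dim}

Take a sample of size $n$ from $\mathbf X\in\R^d$ and single out the observation whose $j$th component is largest. For a non-empty set $A\subset\{1,\ldots,d\}\setminus\{j\}$, let $R_n^j(A)$ be one plus the number of observations that exceed it in at least one component belonging to $A$. This is the joint rank, counted from the top, that is defined by the empirical distribution function of the components in $A$. For a singleton $A$, it is an ordinary rank.

\begin{Theorem}\label{thm:dim}
Let $\mathbf X$ have continuous margins. The following are equivalent:
\begin{enumerate}
\item[(1)] the MEV model holds;
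\item[(2)] for each $j$, the $\Nb$-valued ranks $R_n^j(A)$, $\emptyset\ne A\subset\{1,\ldots,d\}\setminus\{j\}$, converge jointly in distribution;
\item[(3)] for each $j\ge2$, the ranks $R_n^j(A)$, $\emptyset\ne A\subset\{1,\ldots,j-1\}$, converge jointly in distribution.
\end{enumerate}
The $d-1$ limit laws in (3) determine $\Lambda$.
\end{Theorem}

\begin{Remark}
No compatibility between the limits for different $j$ is assumed. A single $j$ cannot suffice when $d\ge3$: if $X_3$ is independent of $(X_1,X_2)$, then every $R_n^3(A)$ tends to $\infty$, whatever the law of $(X_1,X_2)$. We do not know whether the joint ranks in (2) can be replaced by the ordinary ranks alone.
\end{Remark}

\section{The CEV model and the two largest observations}\label{sec:cev}

We now normalize the concomitant by constants. The margins no longer control these constants, and the convergence of $X_{[1:n]}$ alone does not imply the CEV model (Example~\ref{ex:one}). One more concomitant is enough, and joint convergence is not required.

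\begin{Theorem}\label{thm:cev}
Let $Y$ have a continuous distribution, and let $\alpha_n>0$ and $\beta_n\in\R$ be arbitrary. The CEV model holds with these constants if and only if
\begin{equation}\label{eq:two}
\frac{X_{[1:n]}-\beta_n}{\alpha_n}\Rightarrow Z_1,\qquad
\frac{X_{[2:n]}-\beta_n}{\alpha_n}\Rightarrow Z_2
\end{equation}
for real random variables $Z_1,Z_2$ with $Z_1$ non-degenerate. The limit measure $\mu$ is a product if and only if $Z_1$ and $Z_2$ have the same law.
\end{Theorem}

\begin{proof}
The second margin of $\mu_n$ is Lebesgue measure on $[0,n]$. So $(\mu_n)$ is relatively compact, and every limit point has Lebesgue second margin. In a sample of size $m$, the normalized concomitants $(X_{[i:m]}-\beta_n)/\alpha_n$, $i=1,2$, have as their laws the first margins of
\[
\frac mn\Bigl(1-\frac yn\Bigr)^{m-1}\mu_n(\dd x,\dd y),\qquad
\frac{m(m-1)}{n^2}\,y\Bigl(1-\frac yn\Bigr)^{m-2}\mu_n(\dd x,\dd y).
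\]
If $\mu_n\vto\mu$ along a subsequence and $m=\lfloor sn\rfloor$ with $s>0$, these laws converge weakly on $[-\infty,\infty]$, along that subsequence, to
\begin{equation}\label{eq:Ps}
P_s^{1}=\int s\e^{-sy}\mu(\cdot,\dd y),\qquad P_s^{2}=\int s^2y\e^{-sy}\mu(\cdot,\dd y).
\end{equation}
Taking $s=1$ shows that the CEV model implies \eqref{eq:two}.

Conversely, assume \eqref{eq:two} and let $\mu$ be a limit point. The measures $P_s^1$ have the same null sets as $P_1^1$, the law of $Z_1$. Thus they are non-degenerate laws on $\R$, and $\mu$ has no mass at $x=\pm\infty$. By convergence of types, along the subsequence,
\begin{equation}\label{eq:types}
\frac{\alpha_{\lfloor sn\rfloor}}{\alpha_n}\to a(s)>0,\qquad
\frac{\beta_{\lfloor sn\rfloor}-\beta_n}{\alpha_n}\to b(s),
\end{equation}
and $P_s^i$ is the law of $a(s)Z_i+b(s)$ for $i=1,2$. The same theorem shows that $a$ and $b$ are continuous.

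We use the following fact twice:
\begin{equation}\label{eq:fact}
\mbox{if }\Ex[(\rho Z_1+\delta)g'(Z_1)]=0\mbox{ for all }g\in C_c^\infty(\R),\mbox{ then }\rho=\delta=0.
\end{equation}
Indeed, the hypothesis says that $(\rho z+\delta)P_1^1(\dd z)=c\,\dd z$ for a constant $c$. If $(\rho,\delta)\ne(0,0)$, then $1/(\rho z+\delta)$ is not integrable at infinity. This forces $c=0$ and makes $Z_1$ degenerate, a contradiction.

By \eqref{eq:fact}, the gradients of the smooth functions $(a,b)\mapsto\Ex f(aZ_1+b)$, $f\in C_c^\infty(\R)$, span $\R^2$ at each point with $a>0$. Two of these functions therefore form a local diffeomorphism near that point. Since $\int f\,\dd P_s^1$ is smooth in $s$, the functions $a$ and $b$ are smooth.

From \eqref{eq:Ps}, we have $s\frac{\dd}{\dd s}\int f\,\dd P_s^1=\int f\,\dd P_s^1-\int f\,\dd P_s^2$. Fix $s$ and write $g(z)=f(a(s)z+b(s))$. The identity becomes
\[
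\Ex\Bigl[\Bigl(\frac{sa'(s)}{a(s)}Z_1+\frac{sb'(s)}{a(s)}\Bigr)g'(Z_1)\Bigr]=\Ex g(Z_1)-\Ex g(Z_2),\qquad g\in C_c^\infty(\R).
\]
The right side depends neither on $s$ nor on the limit point. By \eqref{eq:fact}, the same is true of $\rho=sa'(s)/a(s)$ and $\delta=sb'(s)/a(s)$. As $a(1)=1$ and $b(1)=0$,
\[
a(s)=s^\rho,\qquad b(s)=\delta\int_1^su^{\rho-1}\,\dd u.
\]
Thus $P_s^1$ is the same for all limit points and all $s>0$. By uniqueness of Laplace transforms, there is only one limit point, and $\mu_n\vto\mu$.

By \eqref{eq:types}, the measure $s\mu(\cdot\times[0,1/s])$ is the image of $\mu(\cdot\times[0,1])$ under $x\mapsto a(s)x+b(s)$. If one of the nested measures $\mu(\cdot\times[0,y])$ were degenerate, all of them would be, at a common point, and so would $Z_1$. Hence the CEV model holds.

Finally, if $Z_1$ and $Z_2$ have the same law, then $\rho=\delta=0$. So $P_s^1$ does not depend on $s$, and $\mu$ is a product. The reverse implication is clear from \eqref{eq:Ps}.
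\end{proof}

On the scale of the copula, the CEV model describes ranks that grow.

\begin{Corollary}\label{cor:cev}
Let both margins be continuous, let $R_{n,2}$ be the rank of $X_{[2:n]}$ from the top, and let $k_n\to\infty$. Then $(U,Y)$ satisfies the CEV model with $\alpha_n=k_n/n$ and $\beta_n=0$ if and only if $R_n/k_n$ and $R_{n,2}/k_n$ converge in distribution in $[0,\infty)$, the first to a non-degenerate limit.
\end{Corollary}

\begin{proof}
Let $N_n(u)$ count the sample values of $U$ in $[0,u]$, so that the two ranks are $N_n(U_{[i:n]})$, $i=1,2$. By Chebyshev's inequality and monotonicity, $N_n(k_nx/n)/k_n-\min(x,n/k_n)\to0$ in probability, uniformly for bounded $x$. Hence, if either $N_n(U_{[i:n]})/k_n$ or $nU_{[i:n]}/k_n$ is tight, so is the other, and their difference tends to $0$ in probability. Now apply Theorem~\ref{thm:cev}.
\end{proof}

\section{Ranks and hidden regular variation}\label{sec:hrv}

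Under asymptotic independence, $\P(R_n=k)\to0$ for every $k$. The relative sizes of these small probabilities contain the hidden limit measure. Write
\[
p_n=\P(R_n=1)=\P(R_n'=1),
\]
and, when these limits exist and are finite,
\[
r_k=\lim_{n\to\infty}\frac{\P(R_n=k)}{p_n},\qquad r_k'=\lim_{n\to\infty}\frac{\P(R_n'=k)}{p_n}.
\]

\begin{Theorem}\label{thm:hrv}
Let $(X,Y)$ have continuous margins. The following are equivalent:
\begin{enumerate}
\item[(1)] HRV holds;
\item[(2)] $0<p_n\to0$, all the limits $r_k$ exist, and $r_2'$ exists;
\item[(3)] $0<p_n\to0$, all the limits $r_k$ exist, and $p_n$ is regularly varying.
\end{enumerate}
In this case,
\begin{equation}\label{eq:eta}
1/\eta=\kappa=r_2+r_2'.
\end{equation}
One may take $c(n)=p_n/n$ in \eqref{eq:hrv}, and $\nu$ is then determined by
\begin{equation}\label{eq:nu}
\int\e^{-ax-by}\,\nu(\dd x,\dd y)=b^{-\kappa}\sum_{k\ge1}r_k\Bigl(1-\frac ab\Bigr)^{k-1},\qquad0<a\le b.
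\end{equation}
\end{Theorem}

No regular variation is assumed in (2). By symmetry, under asymptotic independence HRV holds if and only if $R_n$ and $R_n'$ both satisfy a ratio limit theorem.

\medskip
\emph{Summary}. On the scale of the copula, the three models describe three features of the law of a rank.
\begin{itemize}
\item The MEV model is the convergence of $R_n$ itself.
\item The CEV model of Corollary~\ref{cor:cev} is the convergence of $R_n/k_n$, together with that of the second concomitant's rank.
\item HRV is a ratio limit at bounded values of $R_n$ and $R_n'$, in the case where these values have vanishing probability.
\end{itemize}
This explains the failure of the conjecture in \cite{DR}. A limit on the scale $k_n\to\infty$ does not control the probabilities of bounded ranks, and by Theorem~\ref{thm:hrv} these are what HRV concerns.

\section{Examples}\label{sec:examples}

\begin{Example}[Condition \eqref{eq:muntz} is sharp]\label{ex:muntz}
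Suppose that $\K$ violates \eqref{eq:muntz}. There are then distinct laws $Q_0,Q_1$ on $[0,1]$ that give the same integral to $\theta(1-\theta)^{k-1}$ for every $k\in\K$. If $1\notin\K$, take $\delta_0$ and $\delta_1$. If $\sum_{k\in\K}1/k<\infty$, M\"untz's theorem provides a non-zero signed measure that annihilates $1$, $(1-\theta)^{k-1}$ and $(1-\theta)^k$ for all $k\in\K$. Take its normalized positive and negative parts.

For $0\le\lambda\le1$, let $\ell_\lambda$ correspond to $(1-\lambda)Q_0+\lambda Q_1$, and write
\[
\ell_\lambda(x,y)=2\int_{[0,1]}\max\{wx,(1-w)y\}\,S_\lambda(\dd w).
\]
By Theorem~\ref{thm:laws}, the angular probability measure $S_\lambda$ is weakly continuous in $\lambda$. Put $\lambda(t)=\sin^2\sqrt{\log t}$. Let $\zeta$ be standard Pareto and, given $\zeta$, let $W$ have law $S_{\lambda(\zeta)}$. With independent uniform variables $\varepsilon_1,\varepsilon_2$, set
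\[
X=2\zeta W+\varepsilon_1,\qquad Y=2\zeta(1-W)+\varepsilon_2.
\]
Since $\lambda(tz)-\lambda(t)\to0$ for each $z>0$, conditioning on $\zeta=tz$ and dominated convergence give
\[
t\,\P(xX>t\mbox{ or }yY>t)-\ell_{\lambda(t)}(x,y)\to0,\qquad x,y\ge0.
\]
In particular, both margins are asymptotically standard Pareto. So the limit points of $\Lambda_t$ are the measures belonging to $\ell_\lambda$, $0\le\lambda\le1$, and the MEV model fails. All these limit points give the same value to $\lim\P(R_n=k)$ for $k\in\K$, by Lemma~\ref{lem:rank} and \eqref{eq:geom}. Hence these probabilities converge. With $\K=\{1\}$, we see that convergence of the concurrence probability of \cite{DRS} does not imply a domain of attraction.
\end{Example}

\begin{Example}[One concomitant does not give the CEV model]\label{ex:one}
Let $\sigma$ be a subordinator, independent of $Y$, with Laplace exponent
\[
\psi(s)=\sum_{j\in\mathbb Z}2^{j/2}\bigl(1-\e^{-s2^{-j}}\bigr),
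\]
and let $X=\inf\{x:\sigma_x>V\}$. The two smallest values of $nV$ in a sample converge in total variation to gamma variables of shapes $1$ and $2$. Therefore, for $x>0$,
\begin{align*}
\P\bigl(\psi(n)X_{[1:n]}>x\bigr)&=\Ex\,\e^{-n\sigma_{x/\psi(n)}}+o(1)=\e^{-x}+o(1),\\
\P\bigl(\psi(n)X_{[2:n]}>x\bigr)&=\Bigl(1+x\frac{n\psi'(n)}{\psi(n)}\Bigr)\e^{-x}+o(1).
\end{align*}
As $\psi(2s)=\sqrt2\,\psi(s)$, the continuous function $s\psi'(s)/\psi(s)$ is periodic in $\log s$. It is not constant, since the L\'evy measure is discrete and so $\psi$ is not a power. Thus the first concomitant converges and the second does not. By convergence of types and Theorem~\ref{thm:cev}, the CEV model fails for every choice of constants.
\end{Example}

\begin{Example}[The limits $r_k$ alone do not give HRV]
Let $(U,V)$ have density $1+a(u)b(v)/2$. Here $a=1$ and $b(v)=\sin\log v$ on $(0,1/2)$, and both functions are odd about $1/2$, so the margins are uniform. Every limit point of $n^2\P(n(U,V)\in\cdot)$ has the form $(1+\frac12\sin(\phi+\log y))\,\dd x\,\dd y$. Lemma~\ref{lem:local} gives $p_n\to0$ and $r_k=1$ for all $k$, exactly as for independent components. However,
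\[
t^2C(1/t,1/t)=1-\tfrac14(\sin\log t+\cos\log t)
\]
is not regularly varying, so HRV fails. The last condition in parts (2) and (3) of Theorem~\ref{thm:hrv} cannot be dropped.
\end{Example}

\section{Proofs}\label{sec:proofs}

\subsection{Limits of ranks along subsequences}

Call $\Lambda\in\M(\E)$ a \emph{tail measure} if $\Lambda\{x:x_i\le a\}=a$ for all $i$ and all $0\le a<\infty$. Homogeneity is not required. Every compact subset of $\E$ lies in a finite union of the compact sets $\{x_i\le a\}$, and $\Lambda_t\{x_i\le a\}=\min(a,t)$. Hence $(\Lambda_n)$ is relatively compact and its limit points are tail measures. The MEV model holds if and only if there is a single limit point.

Fix $j$, a tail measure $\Lambda$ and $s>0$. Let $\xi$ have the probability law $s\e^{-sx_j}\Lambda(\dd x)$ on $\{x_j<\infty\}$. Given $\xi=x$, let $\Pi$ be a Poisson process with intensity $s\Lambda$ on $\{u:u_j>x_j\}$, and put
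\begin{equation}\label{eq:limitrank}
R_{\Lambda,s}(A)=1+\Pi\{u:u_l<x_l\mbox{ for some }l\in A\}.
\end{equation}
Almost surely, this is finite if and only if $x_l<\infty$ for all $l\in A$. For $\emptyset\ne B\subset J\subset\{1,\ldots,d\}\setminus\{j\}$, define the cells
\[
D_B^J(x)=\{u:u_j>x_j,\ u_l<x_l\mbox{ for }l\in B,\ u_l\ge x_l\mbox{ for }l\in J\setminus B\}.
\]
For fixed $J$, they are disjoint.

\begin{Lemma}\label{lem:rank}
If $\Lambda_n\vto\Lambda$ along a subsequence and $m=\lfloor sn\rfloor$, then $(R_m^j(A))_A\Rightarrow(R_{\Lambda,s}(A))_A$ along that subsequence.
\end{Lemma}

\begin{proof}
Multiply a sample of $m$ copies of $\mathbf U$ by $n$, and let $\xi_n$ be the point with the smallest $j$th coordinate. Its law is $(m/n)(1-x_j/n)^{m-1}\Lambda_n(\dd x)$. This converges vaguely on $\{x_j<\infty\}$ to the law of $\xi$, and hence weakly. Given $\xi_n=x^n$, the other $m-1$ points are independent with law $\Lambda_n(\cdot\cap\{u_j>x_j^n\})/(n-x_j^n)$. It suffices to show that the conditional law of the ranks converges to that of \eqref{eq:limitrank} whenever $x^n\in[0,n]^d$ and $x^n\to x$ with $x_j<\infty$.

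Let $J=\{l\ne j:x_l<\infty\}$. Each $D_B^J(x)$ is relatively compact with $\Lambda$-null boundary, and
\[
\Lambda_n\bigl(D_B^J(x^n)\bigtriangleup D_B^J(x)\bigr)\le\sum_{l\in J\cup\{j\}}|x_l^n-x_l|\to0.
\]
So the multinomial counts in the cells $D_B^J(x^n)$ converge to independent Poisson variables with means $s\Lambda(D_B^J(x))$. This settles the ranks with $A\subset J$. If $l\notin J\cup\{j\}$, the number of points with $u_l<x_l^n$ is binomial with mean at least $(m-1)(x_l^n-x_j^n)/n\to\infty$. Thus the ranks with $A\not\subset J$ tend to $\infty$ in probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d=j=2$. For a tail measure $\Lambda$ and $x,y\in[0,\infty)$, put
\[
h(x,y)=\Lambda\bigl([0,x)\times(y,\infty]\bigr).
\]
This function is continuous, and non-decreasing in $x$. Omitting $A=\{1\}$ from the notation, we get from \eqref{eq:limitrank}
\begin{equation}\label{eq:pk}
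\P(R_{\Lambda,s}=k)=\int_{[0,\infty)^2}\frac{s^kh(x,y)^{k-1}}{(k-1)!}\,\e^{-s(y+h(x,y))}\,\Lambda(\dd x,\dd y),\qquad k\in\N.
\end{equation}

\begin{Lemma}\label{lem:invert}
A bivariate tail measure $\Lambda$ is determined by the image of its restriction to $[0,\infty)^2$ under its own map $(x,y)\mapsto(h(x,y),y)$.
\end{Lemma}

\begin{proof}
Disintegrate the restriction as $\Lambda^y(\dd x)\,\dd y$, where the $\Lambda^y$ are sub-probability measures on $[0,\infty)$. Since the first margin of $\Lambda$ is Lebesgue measure,
\begin{equation}\label{eq:flow}
h(a,y)=a-\int_0^y\Lambda^v[0,a)\,\dd v.
\end{equation}
The image measure is $G_y(\dd h)\,\dd y$, where $G_y$ is the image of $\Lambda^y$ under $h(\cdot,y)$. As $h(\cdot,y)$ is non-decreasing,
\begin{equation}\label{eq:sandwich}
G_y\bigl[0,h(a,y)\bigr)\le\Lambda^y[0,a)\le G_y\bigl[0,h(a,y)\bigr].
\end{equation}

Let $\tilde\Lambda$ be another tail measure with the same image, so that $\tilde G_y=G_y$ for almost every $y$. Fix $a$, and put $D(y)=h(a,y)-\tilde h(a,y)$. By \eqref{eq:flow}, $D$ is Lipschitz and $D(0)=0$. For almost every $y$ with $D(y)>0$, the inequalities \eqref{eq:sandwich} give
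\[
\Lambda^y[0,a)\ge G_y\bigl[0,h(a,y)\bigr)\ge G_y\bigl[0,\tilde h(a,y)\bigr]\ge\tilde\Lambda^y[0,a).
\]
Thus $D'\le0$ almost everywhere on $\{D>0\}$, which implies $D\le0$. By symmetry, $h=\tilde h$. The two measures therefore agree on the rectangles $[0,a)\times[0,y]$. Having the same margins, they agree on $\E$.
\end{proof}

We now prove the theorem. Lemma~\ref{lem:rank} with $s=1$ gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$: Let $\pi_k=\lim\P(R_n=k)$ for $k\in\K$, and let $\Lambda$ be a limit point of $(\Lambda_n)$. By Lemma~\ref{lem:rank}, $\P(R_{\Lambda,s}=k)=\pi_k$ for \emph{every} $s>0$. Since $y>0$ almost everywhere, we may define $r=y+h(x,y)$ and $\theta=y/r$. Let $\Sigma$ be the image of $\Lambda$, restricted to $[0,\infty)^2$, under $(r,\theta)$. As $r\ge y$, we have $\Sigma((0,a]\times[0,1])\le a$. Equation \eqref{eq:pk} reads
\[
\int\e^{-sr}r^{k-1}(1-\theta)^{k-1}\,\Sigma(\dd r,\dd\theta)=\pi_k\frac{(k-1)!}{s^k}=\pi_k\int_0^\infty\e^{-sr}r^{k-1}\,\dd r,\qquad s>0.
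\]
Uniqueness of Laplace transforms gives
\[
\int_{(0,a]\times[0,1]}(1-\theta)^{k-1}\,\Sigma(\dd r,\dd\theta)=\pi_k\,a,\qquad a>0,\ k\in\K.
\]
By \eqref{eq:muntz} and M\"untz's theorem, these integrals determine the finite measure $\Sigma((0,a]\times\cdot)$ for every $a$. So $\Sigma$ is the same for all limit points. Since $(h,y)=(r(1-\theta),r\theta)$, Lemma~\ref{lem:invert} shows that there is only one limit point. \qed

\subsection{Proof of Theorem~\ref{thm:laws}}

Let $\Lambda$ be a homogeneous bivariate tail measure. On $\{y<\infty\}$, homogeneity makes the image of $\Lambda$ under $(y,y/x)$ the product of Lebesgue measure and the law of a variable $Z\in[0,\infty)$. Then $\Ex Z=\Lambda\{x\le1,y<\infty\}\le1$, and
\begin{equation}\label{eq:ellZ}
\ell(x,y)=x+y-\Ex\min(xZ,y)=x+\Ex(y-xZ)^+.
\end{equation}
So $Z$ is the variable in \eqref{eq:theta}. Conversely, every $Z\ge0$ with $\Ex Z\le1$ arises in this way, after adding the measure $(1-\Ex Z)\,\dd x$ on $\{y=\infty\}$. The resulting homogeneous tail measure is the exponent measure of an extreme value copula, which lies in its own domain of attraction (\cite{Res87}, Chapter~5).

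(1) For $s=1$, we have $\xi=(T/Z,T)$, with $T$ standard exponential and independent of $Z$. If $Z=0$, then $\Theta=0$ and $R_{\Lambda,1}=\infty$. Otherwise, $h(\xi)=\ell(\xi)-T=T(1/\Theta-1)$, and
\[
\P(R_{\Lambda,1}=k\mid Z)=\int_0^\infty\frac{(y(1/\Theta-1))^{k-1}}{(k-1)!}\,\e^{-y/\Theta}\,\dd y=\Theta(1-\Theta)^{k-1}.
\]
Lemma~\ref{lem:rank} now gives \eqref{eq:geom}.

(2) Let $z$ be the left-continuous quantile function of $Z$, and put $\omega(u)=1-\int_0^uz(v)\,\dd v$. As $z$ is non-decreasing with integral at most $1$, we have $\omega(u)\ge1-u$. From \eqref{eq:ellZ},
\[
\ell(x,y)=\max_{0\le u\le1}\{x\,\omega(u)+yu\},\qquad\ell(1,z(u))=\omega(u)+uz(u).
\]
The function $t\mapsto t/\ell(1,t)$ is continuous on $[0,\infty)$. It is non-decreasing, because it equals $1/\ell(1/t,1)$ for $t>0$. Hence $q=z/(\omega+uz)$ on $(0,1)$, or equivalently
\begin{equation}\label{eq:zq}
z(u)=\frac{\omega(u)q(u)}{1-uq(u)}.
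\end{equation}
Since $\omega'=-z$ almost everywhere and $\omega(0)=1$, this proves \eqref{eq:inverse}. In particular, $\ell\mapsto Q$ is injective.

For surjectivity, let $q$ be the quantile function of any law on $[0,1]$. Define $\omega$ by \eqref{eq:inverse} and $z$ by \eqref{eq:zq}. Then $\omega(u)=1-\int_0^uz(v)\,\dd v$, so $z$ has integral at most $1$. It remains to check that $z$ is non-decreasing. Let $0<u<u'<1$. We may assume $q(u)>0$, since otherwise $z(u)=0$. With $c=1/q(u')\ge1$, we have $1/q\ge c$ on $[u,u']$, and so
\[
\frac{\omega(u')}{\omega(u)}\ge\exp\Bigl\{-\int_u^{u'}\frac{\dd v}{c-v}\Bigr\}=\frac{c-u'}{c-u}.
\]
Therefore
\begin{equation}\label{eq:mono}
z(u')=\frac{\omega(u')}{c-u'}\ge\frac{\omega(u)}{c-u}\ge\frac{\omega(u)}{1/q(u)-u}=z(u).
\end{equation}
Thus $z$ is the quantile function of an admissible $Z$, and by \eqref{eq:zq} the corresponding $\Theta$ has quantile function $q$.

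If $\ell_n\to\ell$ pointwise, the convergence is locally uniform, and $Z_n\Rightarrow Z$ by convexity of $\ell_n(1,\cdot)$. Hence $\Theta_n\Rightarrow\Theta$. The set of stable tail dependence functions is compact, so this continuous bijection is a homeomorphism. \qed

\medskip
If $q(u)=q(u')>0$, then both inequalities in \eqref{eq:mono} are equalities, and $z$ vanishes where $q$ does. So $z$ is a non-decreasing function of $q$. It follows that there is a Borel function $\varphi$, depending only on $\ell$, such that
\begin{equation}\label{eq:phi}
Z=\varphi(\Theta)\qquad\mbox{almost surely.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dim}}

Lemma~\ref{lem:rank} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Assume (3), and let $\Lambda$ be a limit point of $(\Lambda_n)$. We show that the limit laws in (3) determine $\Lambda$, which proves both (1) and the last assertion.

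Fix $j\ge2$ and a non-empty $J\subset\{1,\ldots,j-1\}$. Let $\Lambda_J$ be the restriction of $\Lambda$ to the set where $x_l<\infty$ for all $l\in J\cup\{j\}$. Put
\[
g_B(x)=\Lambda\bigl(D_B^J(x)\bigr),\qquad h_l(x)=\sum_{B\ni l}g_B(x)=\Lambda\{u:u_l<x_l,\ u_j>x_j\}.
\]

\emph{Step 1: The pairs.} For $l\in J$, the rank $R_n^j(\{l\})$ converges. By Theorems~\ref{thm:main} and \ref{thm:laws}, the $(l,j)$-margin of $\Lambda$ is homogeneous and is determined by the limit law of this rank. For this margin, $Z=x_j/x_l$ and $\Theta=x_j/(x_j+h_l(x))$. So \eqref{eq:phi} gives
\begin{equation}\label{eq:recover}
x_l=x_j\Big/\varphi_l\Bigl(\frac{x_j}{x_j+h_l(x)}\Bigr)\qquad\Lambda_J\mbox{-almost everywhere},
\end{equation}
with a function $\varphi_l$ determined by the same limit law.

\emph{Step 2: The joint law.} By Lemma~\ref{lem:rank}, for every $s>0$ the vector $(R_{\Lambda,s}(A))_{A\subset J}$ has the limit law given by (3). Let $N_B=\Pi(D_B^J(\xi))$ and $R_{\Lambda,s}(\emptyset)=1$. On the event $R_{\Lambda,s}(J)<\infty$,
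\[
R_{\Lambda,s}(J)-R_{\Lambda,s}(J\setminus A)=\sum_{\emptyset\ne B\subset A}N_B,\qquad A\subset J,
\]
so M\"obius inversion expresses the counts $N_B$ in terms of the ranks. Given $\xi$, these counts are independent Poisson variables. Hence the limit law determines
\[
\Ex\Bigl[\prod_Bz_B^{N_B};\,R_{\Lambda,s}(J)<\infty\Bigr]
=s\int\exp\Bigl\{-sx_j-s\sum_B(1-z_B)g_B(x)\Bigr\}\,\Lambda_J(\dd x)
\]
for all $s>0$ and $z_B\in(0,1)$. The vectors $(s,(s(1-z_B))_B)$ fill an open set. By uniqueness of Laplace transforms, the image of $\Lambda_J$ under $(x_j,(g_B)_B)$ is determined. So is its image under $(x_j,(h_l)_{l\in J})$ and, by \eqref{eq:recover}, its image under $(x_j,(x_l)_{l\in J})$.

Letting $j$ and $J$ vary, and using the margins, we have determined $\Lambda\{x:x_i\le a_i,\ i\in I\}$ for all non-empty $I\subset\{1,\ldots,d\}$ and all finite $a_i$. These sets have finite measure and form a $\pi$-system that generates the Borel sets of $\E$, and countably many of them cover $\E$. Hence $\Lambda$ is determined. \qed

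\subsection{Proof of Theorem~\ref{thm:hrv}}

\begin{Lemma}\label{lem:local}
Suppose that $(X,Y)$ is asymptotically independent. Let $c_n>0$ and $\nu_n=\P(n(U,V)\in\cdot)/c_n$. Assume that, for some constants $K,M$ and all large $n$,
\begin{equation}\label{eq:growth}
\nu_n([0,a]^2)\le Ka^M,\qquad a\ge1.
\end{equation}
If $\nu_n\vto\nu$ along a subsequence and $m=\lfloor sn\rfloor$ with $s>0$, then, along that subsequence,
\begin{equation}\label{eq:local}
\frac{\P(R_m=k)}{m\,c_n}\to\int\frac{(sx)^{k-1}}{(k-1)!}\,\e^{-s(x+y)}\,\nu(\dd x,\dd y)<\infty,\qquad k\in\N.
\end{equation}
The same holds for $R_m'$, with $(sy)^{k-1}$ in place of $(sx)^{k-1}$.
\end{Lemma}

\begin{proof}
Write $C_n=C(x/n,y/n)$. By \eqref{eq:exact}, the left side of \eqref{eq:local} is the integral with respect to $\nu_n$ of
\[
\binom{m-1}{k-1}\Bigl(\frac xn-C_n\Bigr)^{k-1}\Bigl(1-\frac{x+y}n+C_n\Bigr)^{m-k}.
\]
Asymptotic independence gives $nC_n\to0$ locally uniformly. So this function converges locally uniformly to the integrand in \eqref{eq:local}. Since $nC_n\le\min(x,y)$, it is bounded by $(sx)^{k-1}\e^{-s\max(x,y)/2}$ for large $n$. By \eqref{eq:growth}, the integrals outside $[0,a]^2$ tend to $0$ as $a\to\infty$, uniformly in large $n$.
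\end{proof}

For a measure $\nu$, write $L(a,b)=\int\e^{-ax-by}\,\nu(\dd x,\dd y)$.

$(1)\Rightarrow(2),(3)$: Take $c_n=c(n)$. By \eqref{eq:hrv}, $C(1/t,1/t)=O(c(t))$. Potter's bound then gives \eqref{eq:growth} for $a\le n/t_0$, with $t_0$ large. For $a>n/t_0$, it follows from $\nu_n([0,a]^2)\le1/c(n)=O(n^M)$. By Lemma~\ref{lem:local}, $p_n\sim nc(n)L(1,1)$, and all the limits $r_k$ and $r_k'$ exist. Since $p_n/n$ is non-increasing by \eqref{eq:exact}, every $p_n$ is positive. Finally, $p_n\to0$ by Theorem~\ref{thm:laws} with $Q=\delta_0$.

$(2)$ or $(3)\Rightarrow(1)$: Put $W=U+V-C(U,V)$ and $c_n=p_n/n=\Ex(1-W)^{n-1}$. We first show that, for some constants $K,M$,
\begin{equation}\label{eq:doubling}
c_i\le K(n/i)^Mc_n,\qquad1\le i\le n.
\end{equation}
Under (3), this is Potter's bound. Under (2), split $W=(U-C)+(V-C)+C$, where $C=C(U,V)$. By \eqref{eq:exact},
\[
n(n-1)(c_{n-1}-c_n)=\P(R_n=2)+\P(R_n'=2)+n(n-1)\Ex\bigl[C(1-W)^{n-2}\bigr].
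\]
The last term is the probability that one observation is first in both components and another is second in both. It is at most $p_n$. So the right side is at most $Mp_n=Mnc_n$ for some $M\ge1$, and
\[
c_{n-1}\le\Bigl(1+\frac M{n-1}\Bigr)c_n\le\Bigl(\frac n{n-1}\Bigr)^Mc_n.
\]
This proves \eqref{eq:doubling}.

If $U,V\le1/(4i)$, then $(1-W)^{i-1}\ge1/2$. Hence
\begin{equation}\label{eq:corner}
C\Bigl(\frac1{4i},\frac1{4i}\Bigr)\le2c_i=\frac{2p_i}i.
\end{equation}
As $p_i\to0$, the pair is asymptotically independent. For $1\le a\le n/4$, use \eqref{eq:doubling} and \eqref{eq:corner} with $i=\lfloor n/(4a)\rfloor$ to get $\nu_n([0,a]^2)\le2K(8a)^M$. For $a>n/4$, we have $\nu_n([0,a]^2)\le c_1/c_n\le K(4a)^M$. Thus \eqref{eq:growth} holds and $(\nu_n)$ is relatively compact.

Let $\nu$ be a limit point. By Lemma~\ref{lem:local} with $k=1$,
\begin{equation}\label{eq:cratio}
c_{\lfloor sn\rfloor}/c_n\to L(s,s),\qquad s>0,
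\end{equation}
along the subsequence. In particular, $L(1,1)=1$ and $\nu\ne0$. For general $k$, the lemma gives
\begin{equation}\label{eq:rk}
\int\frac{(sx)^{k-1}}{(k-1)!}\,\e^{-s(x+y)}\,\nu(\dd x,\dd y)=r_kL(s,s),\qquad s>0.
\end{equation}
Under (2), add \eqref{eq:rk} for $k=2$ to its counterpart for $R_n'$. This yields
\begin{equation}\label{eq:ode}
-s\frac{\dd}{\dd s}L(s,s)=(r_2+r_2')L(s,s).
\end{equation}
So $L(s,s)=s^{-\kappa}$, with $\kappa$ independent of the limit point. Under (3), the same conclusion follows from \eqref{eq:cratio}.

Now take $s=b$ in \eqref{eq:rk}, multiply by $(1-a/b)^{k-1}$ and sum over $k$. All terms are non-negative, and the result is \eqref{eq:nu}. This determines $L$ on an open set, so the limit point is unique and $\nu_n\vto\nu$. Then \eqref{eq:cratio} holds along the whole sequence, so that $c(t)=c_{\lfloor t\rfloor}$ belongs to $RV_{-\kappa}$, and HRV holds. Since all three conditions are now equivalent, \eqref{eq:ode} holds in every case and gives \eqref{eq:eta}. \qed

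\end{document}
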